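\documentclass{article}

\usepackage{mathtools,amssymb,amsthm,cases}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Per}{\operatorname{Per}}
\numberwithin{equation}{section}

\title{Long-time behavior of the Hele-Shaw drop problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a planar drop of arbitrary shape moving in a Hele-Shaw cell under its own surface tension. The Dirichlet-to-Neumann operator reduces the problem to an evolution of the boundary, along which the perimeter decays at a rate given by an $\dot H^{1/2}$-type norm of the curvature. We prove that this norm is coercive over all shapes: if the curvature of a bounded connected domain has an extension whose gradient is small in $L^1$, then the domain is $C^1$-close to a disc, with universal constants. It follows that the isoperimetric deficit of every smooth solution decays exponentially, and that any breakdown occurs by the time $CA(L_0-2\sqrt{\pi A})$, where $A$ is the area and $L_0$ the initial perimeter. A solution that outlives this time is global and converges to a disc at the linearized rate. In particular, a drop cannot pinch off in infinite time. Finally, we show that the weak solutions given by minimizing movements are unions of nearly circular drops outside a set of times of finite measure, and that they approach the set of unions of discs.
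\end{abstract}

\section{Introduction}
\label{sec:intro}

A Hele-Shaw cell confines a viscous liquid between two close parallel plates, so that the gap-averaged velocity obeys Darcy's law~\cite{ST}. An isolated drop is then driven by capillarity alone. It loses perimeter while keeping its area, and one expects it to become a disc. Computations show that it may instead develop a thin neck and break~\cite{Almgren,ABB}; see also~\cite{Dharma}.

Let $\Omega(t)\subset\mathbb{R}^2$ be the region occupied by the drop and $\Gamma(t)$ its boundary. With the physical constants scaled to one, the velocity $u$ and the pressure $p$ satisfy
\begin{subnumcases}{\label{eq:HS}}
u+\nabla p=0,\quad \nabla\cdot u=0 & in $\Omega(t)$,\\
p=\kappa,\quad U=u\cdot\nu & on $\Gamma(t)$.
\end{subnumcases}
Here $\nu$ is the outward unit normal, $\kappa$ is the curvature (positive for a disc), and $U$ is the normal velocity of $\Gamma(t)$.

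The local theory of \eqref{eq:HS} is well developed, and discs are known to be asymptotically stable; see Constantin and Pugh~\cite{CP}, Escher and Simonett~\cite{ES97,ES98}, and Matioc and Walker~\cite{MW}, who reach almost critical Sobolev spaces. Related stability results are due to Chen~\cite{Chen} and, for three-dimensional Muskat bubbles, to Gancedo et al.~\cite{Gancedo}. These global results all start close to an equilibrium. For a general drop it has, to our knowledge, remained open whether a solution that stays smooth forever must become round. The danger is a neck that closes only as $t\to\infty$. Such thinning is observed in the lubrication model of a forced neck~\cite{CDGKSZ}, for which Constantin, Elgindi, Nguyen and Vicol~\cite{CENV} proved pinch-off in finite or infinite time.

The closest large-data results concern two neighboring flows. Julin, Morini, Ponsiglione and Spadaro~\cite{JMPS} determined the asymptotics of the planar area-preserving curvature flow and, under a perimeter bound on the torus, of the two-phase Mullins--Sekerka flow. They combine the energy inequality with a quantitative Alexandrov theorem; see~\cite{JN,JMOS} for three dimensions. For those flows the dissipation controls either the $L^2$-oscillation of $\kappa$ or the Dirichlet energy of a potential across both phases. For \eqref{eq:HS} it controls $\nabla p$ only inside the drop. The Poincar\'e and trace constants of the drop degenerate when a neck forms, so their arguments do not apply.

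A related work is the treatment of the Langmuir film problem by Mori, Okabe and Sakakibara~\cite{MOS}. They replace the bulk by a Dirichlet-to-Neumann (DtN) operator, identify it with the multiplier $|k|$, and read the loss of perimeter as an $\dot H^{1/2}$-norm. They also use the fact that the capillary force is an exact derivative along the interface, so that its total vanishes. A similar structure appears in \eqref{eq:HS}, where the reduction itself is classical, and we ask how small the resulting norm can be. To answer, we integrate the capillary force along partial arcs as well as along the whole boundary.

Write $A$ for the area, $L$ for the perimeter, and $R=\sqrt{A/\pi}$. The letter $C$ denotes universal constants. We obtain the following results.
\begin{enumerate}
\item \textbf{Coercivity of the dissipation.} For every bounded connected $C^2$ domain $\Omega$, with or without holes, and every Lipschitz extension $p$ of its curvature,
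\begin{equation}\label{eq:intro}
1-\frac{2\pi R}{L}\le C\left(\int_\Omega|\nabla p|\dd x\right)^2 .
\end{equation}
If the integral is below a universal threshold, then $\Omega$ is a $C^1$-small perturbation of a disc (Theorem~\ref{thm:coercive}). No bound on the curvature, the length or the width of necks is assumed.

\item \textbf{Relaxation of smooth solutions.} Every smooth solution with initial perimeter $L_0$ either breaks down by the time $T_\ast=CA(L_0-2\pi R)$, or is global and converges exponentially to a disc (Theorem~\ref{thm:smooth}). Thus no singularity forms at infinite time, and every drop with a hole breaks down by the time $T_\ast$. For elongated drops the order of $T_\ast$ is optimal as a rounding time.

\item \textbf{Structure of weak solutions.} Every minimizing-movement solution starting from a bounded set $E_0$ of finite perimeter is a disjoint union of nearly circular drops, except for a set of times of measure at most $CA\Per(E_0)$. Its distance to the set of unions of discs tends to zero (Theorem~\ref{thm:weak}).
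\end{enumerate}
We do not decide which simply connected drops break down before $T_\ast$. For weak solutions we do not prove that the limiting union of discs is unique.

Section~\ref{sec:reduction} reduces the problem to the boundary and treats nearly circular drops. Section~\ref{sec:coercivity} proves \eqref{eq:intro}. Sections~\ref{sec:smooth} and~\ref{sec:weak} apply it to smooth and to weak solutions.

\section{Reduction to the boundary}
\label{sec:reduction}

We begin with the class of domains and the two quantities by which we measure their distance from equilibrium.

\begin{definition}\label{def:drop}
A \textit{drop} is a bounded connected open set $\Omega\subset\mathbb{R}^2$ with $C^2$ boundary $\Gamma$. We denote its centroid by $c$. A \textit{pressure} for $\Omega$ is a Lipschitz function $p$ on $\overline\Omega$ with $p=\kappa$ on $\Gamma$. It need not be harmonic. We set
\[
Q\coloneqq\int_\Omega|\nabla p|\dd x,\qquad D\coloneqq\int_\Omega|\nabla p|^2\dd x .
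\]
\end{definition}

The quantity $Q$ is unchanged by the scaling $x\mapsto\lambda x$, $p\mapsto p/\lambda$, and $Q^2\le AD$. Let $\tau$ be the counterclockwise rotation of $\nu$ by a right angle, and let $s$ be arclength in the direction $\tau$. Then
\begin{equation}\label{eq:Frenet}
\partial_s\nu=\kappa\tau,\qquad \partial_s\tau=-\kappa\nu .
\end{equation}
We write $e_\theta=(\cos\theta,\sin\theta)$.

\subsection{Dirichlet-to-Neumann operator and curve-shortening property}

Let $\Lambda_\Omega f$ be the outward normal derivative of the harmonic extension of $f$ to $\Omega$. Then \eqref{eq:HS} is the boundary evolution $U=-\Lambda_\Omega\kappa$. On the unit disc $B_1$ the operator $\Lambda_\Omega$ is the Fourier multiplier $|k|$. Dirichlet's principle therefore gives, for $f\in H^1(B_1)$,
\begin{equation}\label{eq:symbol}
\int_{B_1}|\nabla f|^2\dd x\ge2\pi\sum_{k\in\mathbb{Z}}|k|\,|\hat f_k|^2,\qquad
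\hat f_k\coloneqq\frac1{2\pi}\int_0^{2\pi}f(e_\theta)\mathrm{e}^{-\mathrm{i}k\theta}\dd\theta .
\end{equation}

\begin{proposition}\label{prop:CS}
Along a smooth solution of \eqref{eq:HS}, the area and the centroid are constant, and
\begin{equation}\label{eq:CS}
\frac{\mathrm{d}L}{\mathrm{d}t}=-\int_\Gamma\kappa\,\Lambda_\Omega\kappa\dd s=-D .
\end{equation}
\end{proposition}

\begin{proof}
The area is constant because $\nabla\cdot u=0$. By \eqref{eq:Frenet},
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega x\dd x=-\int_\Omega\nabla p\dd x=-\int_\Gamma\kappa\nu\dd s=0 .
\]
Finally, $\mathrm{d}L/\mathrm{d}t=\int_\Gamma\kappa U\dd s$, and Green's formula gives \eqref{eq:CS}.
\end{proof}

Testing the capillary force with a dilation instead of a translation shows that the pressure is positive on average.

\begin{lemma}\label{lem:virial}
Every pressure for a drop satisfies $\int_\Omega p\dd x\ge\frac12L-\frac14LQ$.
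\end{lemma}

\begin{proof}
Fix $y\in\Omega$. By \eqref{eq:Frenet} and the divergence theorem,
\[
L=\int_\Gamma\kappa\,(x-y)\cdot\nu\dd s=2\int_\Omega p\dd x+\int_\Omega(x-y)\cdot\nabla p\dd x .
\]
Since $\Omega$ is connected, its diameter is at most $L/2$.
\end{proof}

\subsection{Nearly circular drops}

We call a drop \textit{$\eta$-circular} if
\begin{equation}\label{eq:graph}
\Gamma=\{c+R(1+w(\theta))e_\theta\mid\theta\in\mathbb{R}/2\pi\mathbb{Z}\},\qquad\|w\|_{C^1}\le\eta .
\end{equation}
For such drops the symbol $|k|$ determines the dissipation to leading order. The expansion of the length below is that of Fuglede~\cite{Fuglede}.

\begin{lemma}\label{lem:near}
There is a universal $\eta_0>0$ such that, for every $\eta$-circular drop with $\eta\le\eta_0$ and every pressure,
\begin{gather}
C^{-1}R\|w\|_{H^1}^2\le L-2\pi R\le CR\|w\|_{H^1}^2,\label{eq:near1}\\
\|w\|_{H^2}^2\le CR^2D,\qquad R^3D\ge(12-C\eta)(L-2\pi R)\ge11(L-2\pi R).\label{eq:near2}
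\end{gather}
\end{lemma}

\begin{proof}
We may assume $R=1$ and $c=0$.

\textit{Step 1: The length.}
The normalizations of the area and the centroid read $\int(2w+w^2)\dd\theta=0$ and $\int(1+w)^3e_\theta\dd\theta=0$. Hence $|\hat w_0|+|\hat w_{\pm1}|\le C\eta\|w\|_{L^2}$, so the modes $|k|\ge2$ control all Sobolev norms of $w$. Expanding $\sqrt{(1+w)^2+(w')^2}$ and using the area constraint, we find
\begin{equation}\label{eq:length}
L-2\pi=\frac12\int_0^{2\pi}\bigl((w')^2-w^2\bigr)\dd\theta+O(\eta\|w\|_{H^1}^2)
=(1+O(\eta))\,\pi\sum_{|k|\ge2}(k^2-1)|\hat w_k|^2 .
\end{equation}
This gives \eqref{eq:near1}.

\textit{Step 2: The dissipation.}
The map $te_\theta\mapsto t(1+w(\theta))e_\theta$ sends $B_1$ onto $\Omega$, and its differential is $I+O(\eta)$. Regarding $\kappa$ as a function of $\theta$, we deduce from \eqref{eq:symbol} that
\[
D\ge(1-C\eta)\,4\pi\sum_{|k|\ge2}|\hat\kappa_k|^2 .
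\]
The formula for the curvature in polar coordinates gives $\kappa=1-w-w''+g$ with $\|g\|_{L^2}\le C\eta\|w\|_{H^2}$. Put $N^2\coloneqq\sum_{|k|\ge2}(k^2-1)^2|\hat w_k|^2$, which is comparable to $\|w\|_{H^2}^2$ by Step~1. Then $D\ge(1-C\eta)4\pi N^2$. Since $k^2-1\ge3$ for $|k|\ge2$, comparison with \eqref{eq:length} yields \eqref{eq:near2} for small $\eta_0$.
\end{proof}

\section{Coercivity of the dissipation}
\label{sec:coercivity}

In this section we show that a drop with small $Q$ is nearly circular. We first find one inscribed disc whose mean pressure nearly equals its own curvature. We then follow the part of $\Gamma$ that is visible from the center of this disc and show that it closes up.

The Poincar\'e inequality will be used only on discs. If $B\subset\Omega$ is a disc and $p_B$ is the mean of $p$ over $B$, then by~\cite[Lemma~7.16]{GT} and continuity,
\begin{equation}\label{eq:Riesz}
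|p(y)-p_B|\le\frac2\pi\int_B\frac{|\nabla p(z)|}{|y-z|}\dd z\qquad\text{for all }y\in B .
\end{equation}
We also use the rearrangement bound $\int_F|y-z|^{-1}\dd y\le2\sqrt{\pi|F|}$, valid for every measurable set $F$.

\subsection{An inscribed disc with the right pressure}

The next proof adapts the Montiel--Ros proof of Alexandrov's theorem~\cite{MR}, which was applied to rough or almost constant mean curvature boundaries in~\cite{DM,JN}. Here the role of the constant is played by the mean pressure on each maximal disc.

\begin{lemma}\label{lem:disc}
Let $p$ be a pressure for a drop $\Omega$ with $Q\le10^{-5}$. Then there is an open disc $B\subset\Omega$, of some radius $r_0$, which touches $\Gamma$ and satisfies $r_0\,p_B=0.99$.
\end{lemma}

\begin{proof}
For $x\in\Gamma$, let $B(x)$ be the largest open disc in $\Omega$ that is tangent to $\Gamma$ at $x$. Let $r(x)$ be its radius, and put $m(x)\coloneqq p_{B(x)}$. Then $r\kappa\le1$ and $0<r\le R\le L/(2\pi)$.

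Every point of $\Omega$ has the form $x-t\nu(x)$ with $0<t\le r(x)$, where $x$ is a nearest boundary point. This nearest point is unique when $t<r(x)$. Hence $(x,t)\mapsto x-t\nu(x)$ maps $\{0<t<r(x)\}$ injectively onto a subset of $\Omega$ of full measure. Its Jacobian is $1-t\kappa(x)$.

\textit{Step 1: Replacing $p$ by $m$.}
Apply \eqref{eq:Riesz} at $y=x-t\nu(x)\in B(x)$, enlarge the domain of integration to $\Omega$, and integrate over $y\in\Omega$. This gives
\begin{equation}\label{eq:p-m}
\int_\Gamma\int_0^{r}|p(x-t\nu)-m|\,(1-t\kappa)\dd t\dd s\le4RQ\le LQ .
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
\int_\Omega p\dd x\le\int_\Gamma rm\Bigl(1-\frac{r\kappa}2\Bigr)\dd s+LQ .
\end{equation}

\textit{Step 2: Replacing $\kappa$ by $m$.}
Since $\kappa(x)=p(x)$, integration along the normal gives, for almost every $x$,
\[
\frac r2|\kappa-m|\le\frac r2\int_0^{r/2}|\nabla p(x-t\nu)|\dd t+\int_0^{r/2}|p(x-t\nu)-m|\dd t .
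\]
For $t\le r/2$ the Jacobian is at least $1/2$. Integrating over $\Gamma$ and using \eqref{eq:p-m}, we obtain
\begin{equation}\label{eq:kappa-m}
\int_\Gamma r|\kappa-m|\dd s\le2RQ+4LQ\le5LQ .
\end{equation}

\textit{Conclusion.}
Suppose that $a\coloneqq rm\le0.99$ everywhere on $\Gamma$. Where $a\le0$, the integrand in \eqref{eq:upper} is nonpositive because $r\kappa\le1$. Where $0<a\le0.99$, it equals
\[
\frac12-\frac{(1-a)^2}2+\frac a2\,r(m-\kappa)\le\frac{1-10^{-4}}2+\frac12r|\kappa-m| .
\]
Lemma~\ref{lem:virial}, \eqref{eq:upper} and \eqref{eq:kappa-m} now give
\[
\frac L2-\frac14LQ\le\frac{1-10^{-4}}2L+\frac72LQ ,
\]
that is, $10^{-4}\le7.5\,Q$. This contradicts $Q\le10^{-5}$.

Hence $rm>0.99$ at some $x_0\in\Gamma$. Shrink $B(x_0)$ while keeping it tangent at $x_0$. The product of the radius and the mean pressure varies continuously and tends to zero, so it takes the value $0.99$.
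\end{proof}

\subsection{The boundary seen from the disc}

By \eqref{eq:Frenet}, the vector $\nu-Px$ is almost constant along any arc on which $\kappa$ is close to a constant $P$ in $L^1$. This holds on the visible arcs. The main point of the next proof is that no other part of $\Gamma$ can block the view.

\begin{lemma}\label{lem:visible}
Let $p$ be a pressure for a drop $\Omega$ with $Q\le10^{-5}$. Then $\Gamma$ is a Jordan curve, and there are $P>0$ and $c'\in\mathbb{R}^2$ such that
\begin{equation}\label{eq:normal}
\int_\Gamma|\kappa-P|\dd s\le24Q,\qquad|\nu(x)-P(x-c')|\le24Q\quad\text{for all }x\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under translations and dilations. We may therefore assume that the disc of Lemma~\ref{lem:disc} is $B_1$, and we set $P\coloneqq p_{B_1}=0.99$. Define
\[
\rho(\theta)\coloneqq\min\{t>0\mid te_\theta\in\Gamma\}\ge1,\qquad x(\theta)\coloneqq\rho(\theta)e_\theta .
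\]
The function $\rho$ is lower semicontinuous, and $x\cdot\nu\ge0$ at $x=x(\theta)$. We call $\theta$ \textit{regular} if this product is positive, and \textit{tangential} otherwise.

Suppose that $\theta$ is regular. Near $x(\theta)$ the curve $\Gamma$ is a radial graph, while the rest of the segment from $0$ to $x(\theta)$ is a compact subset of $\Omega$. Thus the regular directions form an open set, on which $\rho$ is of class $C^2$. On this set $s$ increases with $\theta$, and
\begin{equation}\label{eq:polar}
(x\cdot\nu)\dd s=\rho^2\dd\theta,\qquad
\mathrm{d}\rho=\frac{x\cdot\tau}{\rho}\dd s,\qquad
\mathrm{d}(x\cdot\tau)=\mathrm{d}s-\kappa\rho^2\dd\theta .
\end{equation}

\textit{Step 1: The visible curvature is close to $P$.}
For almost every $\theta$, integration along the ray and averaging over $t\in(1/2,1)$ give
\[
|\kappa(x(\theta))-P|\le2\int_{1/2}^1|p(te_\theta)-P|\dd t+\int_{1/2}^{\rho(\theta)}|\nabla p(te_\theta)|\dd t .
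\]
By \eqref{eq:Riesz}, $\int_{B_1}|p-P|\dd x\le4Q$. Since the polar Jacobian $t$ is at least $1/2$ in both integrals,
\begin{equation}\label{eq:visible}
\int_0^{2\pi}|\kappa(x(\theta))-P|\dd\theta\le18Q .
\end{equation}

\textit{Step 2: Every direction with $\rho\le1.1$ is regular.}
Suppose not. The tangential directions form a closed set, so $\rho$ attains its minimum $\rho_1\le1.1$ over this set at some $\theta_1$. Every direction with $\rho<\rho_1$ is then regular. After a rotation and possibly a reflection, we have $\theta_1=0$, $\tau(x(0))=(-1,0)$ and $\nu(x(0))=(0,1)$.

Near $x(0)=(\rho_1,0)$, the drop is the region below a graph $x_2=g(x_1)$ with $g(\rho_1)=g'(\rho_1)=0$. The segment from $0$ to $x(0)$ lies in $\Omega$, apart from its endpoint. Hence $g(x_1)>0$ for $x_1$ slightly less than $\rho_1$. The corresponding arc lies in $\{|x|<\rho_1\}$ and meets every ray with small $\theta>0$. These directions therefore satisfy $\rho(\theta)<\rho_1$ and are regular. By lower semicontinuity, $x(\theta)\to x(0)$ as $\theta\searrow0$, and so $x\cdot\tau\to-\rho_1\le-1$.

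Let $(0,\theta_2)$ be the maximal interval of regular directions on which $x\cdot\tau<-1/2$. By \eqref{eq:polar}, $\rho$ decreases on this interval and $\mathrm{d}\rho/\mathrm{d}s\le-1/2.2$. Since $1\le\rho\le1.1$, the arc traced by $x(\theta)$ has length at most $0.22$. As $\mathrm{d}\theta\le\mathrm{d}s$, we also have $\theta_2\le0.22$.

Lower semicontinuity gives $\rho(\theta_2)<\rho_1$, so $\theta_2$ is regular. By maximality, $x\cdot\tau=-1/2$ at $\theta_2$. Integrating the last identity in \eqref{eq:polar} and using $-\kappa\le|\kappa-P|$ and \eqref{eq:visible}, we obtain
\[
\frac12\le\rho_1-\frac12\le0.22+1.21\cdot18Q .
\]
This is false for $Q\le10^{-5}$.

\textit{Step 3: The visible arc closes up.}
Let $e_{\theta_0}$ be a point at which $B_1$ touches $\Gamma$. There $\nu=x$, so $\theta_0$ is regular. The vector $Z\coloneqq\nu-Px$, evaluated at $x(\theta)$, satisfies $|Z(\theta_0)|=0.01$.

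Let $[\theta_0,\theta_3)$ be the maximal subinterval of $[\theta_0,\theta_0+2\pi)$ consisting of regular directions with $|Z|<0.05$. On it we have
\[
\rho\le\frac{1.05}{0.99}<1.1,\qquad x\cdot\nu=\frac{1-Z\cdot\nu}P\ge0.95,\qquad \mathrm{d}s\le1.3\dd\theta .
\]
By \eqref{eq:Frenet}, $\mathrm{d}Z=(\kappa-P)\tau\dd s$. Therefore \eqref{eq:visible} yields
\begin{equation}\label{eq:Z}
|Z(\theta)-Z(\theta_0)|\le\int_{\theta_0}^{\theta_3}|\kappa-P|\,\frac{\mathrm{d}s}{\mathrm{d}\theta}\dd\theta\le24Q<0.01 .
\end{equation}
By lower semicontinuity, $\rho(\theta_3)\le1.1$, so $\theta_3$ is regular by Step~2. Then $|Z(\theta_3)|\le0.02$ by continuity, and maximality forces $\theta_3=\theta_0+2\pi$.

\textit{Conclusion.}
All directions are regular. The set $\{te_\theta\mid0\le t<\rho(\theta)\}$ is thus an open subset of $\Omega$ whose boundary lies in $\Gamma$. Since $\Omega$ is connected, this set equals $\Omega$. Now \eqref{eq:Z} gives \eqref{eq:normal} with $c'=-Z(\theta_0)/P$.
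\end{proof}

\subsection{Coercivity theorem}

We can now combine the two lemmas with the estimates for nearly circular drops.

\begin{theorem}\label{thm:coercive}
There are universal constants $\delta_0,C>0$ such that the following holds for every drop $\Omega$ and every pressure $p$.
\begin{enumerate}
\item[{\rm(i)}] If $Q\le\delta_0$, then $\Omega$ is $CQ$-circular with $CQ\le\eta_0$. In particular, $\Omega$ is simply connected and \eqref{eq:near1}--\eqref{eq:near2} hold.
\item[{\rm(ii)}] Without any smallness assumption,
\begin{equation}\label{eq:Loj}
L-2\pi R\le CLQ^2\le CLAD .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q\le\delta_0\le10^{-5}$. By \eqref{eq:normal}, $P|x-c'|=1+O(Q)$ and $(x-c')\cdot\nu>0$ on $\Gamma$. The polar angle about $c'$ is then strictly increasing along the Jordan curve $\Gamma$, so $\Gamma$ is a radial graph about $c'$. Thus $\Omega$ lies between two discs with center $c'$ and radii $(1+O(Q))/P$. It follows that $PR=1+O(Q)$ and $|c-c'|\le CRQ$, whence
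\[
\Bigl|\nu(x)-\frac{x-c}R\Bigr|\le CQ\qquad\text{on }\Gamma .
\]
For small $\delta_0$, the same argument shows that $\Gamma$ has the form \eqref{eq:graph}. The last estimate bounds $|w|$ by $CQ$. It also bounds the angle between $\nu$ and $e_\theta$, whose tangent has modulus $|w'|/(1+w)$. This proves (i).

If $Q\le\delta_0$, then (i) and \eqref{eq:near1} give $L-2\pi R\le CRQ^2\le CLQ^2$. If $Q>\delta_0$, then $L-2\pi R\le L\le\delta_0^{-2}LQ^2$. Since $Q^2\le AD$, we obtain (ii).
\end{proof}

\section{Relaxation of smooth solutions}
\label{sec:smooth}

Theorem~\ref{thm:coercive} forces a long-lived solution to pass close to a disc, where the local theory takes over. We use that theory in the following form.

\begin{proposition}[Matioc and Walker~\cite{MW}]\label{prop:local}
Let $\sigma\in(3/2,2)$. Written for the radial function of a star-shaped drop, problem \eqref{eq:HS} has a unique maximal solution for every positive initial function in $H^\sigma(\mathbb{R}/2\pi\mathbb{Z})$. These solutions form a continuous semiflow in $H^\sigma$ and are smooth for $t>0$.
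\end{proposition}

The unit disc is stationary. Hence for each $\varepsilon>0$ there is $\varepsilon'>0$ such that the solution with radial function $1+w$ has the following property:
\begin{equation}\label{eq:local}
\|w(0)\|_{H^{7/4}}\le\varepsilon'\quad\Longrightarrow\quad
\text{it exists on }[0,2]\ \text{ and }\ \sup_{0\le t\le2}\|w(t)\|_{H^{7/4}}\le\varepsilon .
\end{equation}

\begin{theorem}\label{thm:smooth}
There is a universal constant $C_\ast$ with the following property. Let $(\Omega(t))_{0\le t<T}$ be a maximal smooth solution of \eqref{eq:HS} starting from a drop with area $A$ and perimeter $L_0$, and set
\[
T_\ast\coloneqq C_\ast A(L_0-2\pi R).
\]
\begin{enumerate}
\item[{\rm(i)}] For all $t<T$,
\[
L(t)-2\pi R\le(L_0-2\pi R)\exp\Bigl(-\frac t{CAL_0}\Bigr).
\]
\item[{\rm(ii)}] If $T>T_\ast$, then $T=\infty$. For $t\ge T_\ast$ the boundary then has the form \eqref{eq:graph}, where $c$ is the initial centroid, and
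\[
L(t)-2\pi R\le CR\,\mathrm{e}^{-12(t-T_\ast)/R^3},\qquad
\|w(t)\|_{C^1}\le C\mathrm{e}^{-(t-T_\ast)/R^3}.
\]
\item[{\rm(iii)}] If $\Omega(0)$ is not simply connected, then $T\le T_\ast$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\ell(t)\coloneqq L(t)-2\pi R\ge0$. By \eqref{eq:CS} and \eqref{eq:Loj}, $\ell'=-D\le-\ell/(CAL_0)$, which gives (i). For the other parts we rescale space and time so that $R=1$.

Fix $\varepsilon>0$ so small that $\|w\|_{H^{7/4}}\le\varepsilon$ implies $\|w\|_{C^1}\le\eta_0$, and let $\varepsilon'$ be as in \eqref{eq:local}. We call a time $t$ \textit{round} if $AD(t)\le\delta^2$, where $\delta\le\delta_0$ is a universal constant. At a round time, Theorem~\ref{thm:coercive}(i) shows that $\Gamma(t)$ has the form \eqref{eq:graph} with
\begin{equation}\label{eq:round}
\|w(t)\|_{H^2}\le C\delta,\qquad\ell(t)\le\frac{\delta^2}{11A}.
\end{equation}
We choose $\delta$ so that the first bound implies $\|w(t)\|_{H^{7/4}}\le\varepsilon'$, and we set $C_\ast\coloneqq\delta^{-2}$.

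\textit{Step 1: A first round time.}
Assume $T>T_\ast$. If $T_\ast=0$, the drop is a disc and there is nothing to prove. Otherwise some $t_1\in[0,T_\ast]$ is round, since else \eqref{eq:CS} would give $\ell(T_\ast)<\ell(0)-\delta^2T_\ast/A=0$. Then $\Omega(t_1)$ is simply connected. Smooth evolutions preserve the topology, so (iii) follows.

\textit{Step 2: Global existence.}
Let $t_n$ be a round time. By \eqref{eq:local} and uniqueness, $T>t_n+2$ and $\|w\|_{H^{7/4}}\le\varepsilon$ on $[t_n,t_n+2]$. Here we use that the centroid, which is the origin of the polar coordinates, does not move. By \eqref{eq:CS} and \eqref{eq:round}, the times after $t_n$ that are not round have measure at most
\[
\frac{A\,\ell(t_n)}{\delta^2}\le\frac1{11}.
\]
Hence there is a round time $t_{n+1}\in[t_n+1,t_n+2]$. By induction, $T=\infty$ and $\|w(t)\|_{H^{7/4}}\le\varepsilon$ for all $t\ge t_1$.

\textit{Step 3: The rate.}
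Lemma~\ref{lem:near} now applies for all $t\ge t_1$. It gives $\ell'\le-11\ell$, and therefore $\|w(t)\|_{H^1}\le C\mathrm{e}^{-5(t-t_1)}$. By Sobolev embedding and interpolation,
\begin{equation}\label{eq:interp}
\|w\|_{C^1}\le C\|w\|_{H^{13/8}}\le C\|w\|_{H^1}^{1/6}\|w\|_{H^{7/4}}^{5/6}.
\end{equation}
Thus $\int_{t_1}^\infty\|w\|_{C^1}\dd t\le C$. The sharper form of \eqref{eq:near2} reads $\ell'\le-(12-C\|w\|_{C^1})\ell$, so $\ell(t)\le C\mathrm{e}^{-12(t-t_1)}$. Inserting this into \eqref{eq:near1} and \eqref{eq:interp} gives $\|w(t)\|_{C^1}\le C\mathrm{e}^{-(t-t_1)}$. Since $t_1\le T_\ast$, (ii) follows.
\end{proof}

\begin{remark}\label{rem:sharp}
The rate $12/R^3$ is that of the linearized problem, in which the $k$-th mode of $w$ decays at the rate $|k|(k^2-1)/R^3$ and the deficit is quadratic in $w$.

The time scale $AL_0$ is also the right one. The moment $I\coloneqq\int_\Omega|x-c|^2\dd x$ satisfies
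\[
|I'|=2\left|\int_\Omega(x-c)\cdot\nabla p\dd x\right|\le2\sqrt{ID},
\]
so \eqref{eq:CS} gives $\sqrt{I(0)}-\sqrt{I(t)}\le\sqrt{tL_0}$. A long ellipse has $I(0)\ge AL_0^2/C$, whereas an $\eta_0$-circular drop has $I\le CA^2$. Such an ellipse cannot become $\eta_0$-circular before a time of order $AL_0$.
\end{remark}

\begin{remark}\label{rem:other}
Theorem~\ref{thm:coercive} uses only the boundary values of $p$. Hence Theorem~\ref{thm:smooth}(i) holds for every smooth area-preserving motion of a drop that satisfies $L'\le-\int_\Omega|\nabla p|^2\dd x$ for some pressure, such as the two-phase Mullins--Sekerka flow. It does not carry over as stated to the Langmuir film of~\cite{MOS}. There the curvature is the jump between two pressures, and an annulus is stationary.
\end{remark}

\section{Structure of weak solutions}
\label{sec:weak}

The flow \eqref{eq:HS} is the gradient flow of the perimeter for the quadratic Wasserstein distance $W_2$. It can therefore be continued past singularities by minimizing movements~\cite{Otto,GO,CL}. We apply Theorem~\ref{thm:coercive} to each step of this scheme.

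\subsection{Minimizing movements}

Let $E_0\subset\mathbb{R}^2$ be a bounded set of finite perimeter and area $A>0$. We identify a set with the restriction of Lebesgue measure to it. Given $h>0$, let $E_k$ be a minimizer of
\[
F\mapsto\Per(F)+\frac1{2h}W_2^2(F,E_{k-1})\qquad\text{subject to }|F|=A .
\]
Minimizers exist because minimizing sequences have bounded perimeter and bounded second moment. For $(k-1)h<t\le kh$, set
\[
E^h(t)\coloneqq E_k,\qquad D^h(t)\coloneqq h^{-2}W_2^2(E_k,E_{k-1}).
\]
Comparing $E_k$ with $E_{k-1}$ and summing, we obtain
\begin{gather}
\Per(E^h(t))\le\Per(E_0),\qquad\int_0^\infty D^h\dd t\le2\Per(E_0),\label{eq:energy}\\
W_2^2(E^h(t),E^h(t'))\le2\Per(E_0)(|t-t'|+h).\label{eq:Holder}
\end{gather}
For two sets of area $A$, mollification at scale $r>0$ gives
\begin{equation}\label{eq:L1}
|E\triangle F|\le Cr\bigl(\Per(E)+\Per(F)\bigr)+Cr^{-1}\sqrt A\,W_2(E,F).
\end{equation}
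By these bounds, every sequence $h\to0$ has a subsequence $h_n$ such that $E^{h_n}(t)\to E(t)$ in $L^1(\mathbb{R}^2)$ for all $t>0$. Any such limit is called a \textit{flat flow}. It inherits the perimeter bound, as well as \eqref{eq:Holder} with $h=0$.

The regularity of the discrete minimizers is standard; compare~\cite{Milakis}. We include the argument because we work in the whole plane.

\begin{lemma}\label{lem:discrete}
For $k\ge1$, the set $E_k$ is, up to a null set, a finite disjoint union of drops $\Omega_j$. These have pressures $p_j$ such that
\[
\sum_j\int_{\Omega_j}|\nabla p_j|^2\dd x=h^{-2}W_2^2(E_k,E_{k-1}).
\]
\end{lemma}

\begin{proof}
Write $E=E_k$ and $E'=E_{k-1}$, and assume inductively that $E'$ is bounded. By Brenier's theorem~\cite{Brenier}, the optimal map from $E$ to $E'$ is $\nabla\varphi$ for a convex function $\varphi$. Since $E'$ is bounded, we may take $\varphi$ Lipschitz on $\mathbb{R}^2$. Put $q\coloneqq(\varphi-|x|^2/2)/h$.

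\textit{Step 1: Regularity.}
Let $|F|=A$, and let $E\triangle F$ lie in a fixed disc. Keep $\nabla\varphi$ on $E\cap F$, and send $F\setminus E$ to the remaining targets. This shows that
\[
W_2^2(F,E')\le W_2^2(E,E')+K|E\triangle F|,
\]
where $K$ depends only on the disc and on $E'$. After the usual correction of the volume, $E$ is locally a $(\Lambda,r_0)$-minimizer of the perimeter. In the plane, such a set has an open representative whose boundary is an embedded $C^1$ curve, locally with finitely many components and with bounded distributional curvature~\cite[Chapters~21 and~28]{Maggi}.

Since $E$ has finite area and perimeter, all its boundary curves are closed and each component $\Omega$ of $E$ is bounded. Each component has positive distance from the rest of $E$.

\textit{Step 2: The pressure.}
Let $\xi$ be a smooth compactly supported field that is divergence-free near $\overline\Omega$ and vanishes near the rest of $E$. Its flow $\Phi_t$ preserves area on $E$ for small $|t|$, and
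\[
W_2^2(\Phi_t(E),E')\le\int_E|\Phi_t(x)-\nabla\varphi(x)|^2\dd x,
\]
with equality at $t=0$. Minimality therefore yields
\begin{equation}\label{eq:EL}
\int_{\partial\Omega}\kappa\,\xi\cdot\nu\dd s=\int_\Omega\nabla q\cdot\xi\dd x=\int_{\partial\Omega}q\,\xi\cdot\nu\dd s .
\end{equation}
The choice $\xi=\nabla^\perp\psi$, with $\psi$ arbitrary near $\partial\Omega$, shows that $\kappa-q$ is constant on each boundary curve of $\Omega$. Next choose $\xi=(x-y)/|x-y|^2$ near $\overline\Omega$, with $y$ in a hole of $\Omega$. This shows that the constant on the boundary of that hole equals the constant on the outer boundary.

Thus $\kappa=q+\lambda$ on $\partial\Omega$ for some $\lambda\in\mathbb{R}$. In particular, $\Omega$ is a drop, and $p\coloneqq q+\lambda$ is a pressure with $h|\nabla p|=|x-\nabla\varphi|$. This gives the asserted identity.

\textit{Step 3: Boundedness.}
Taking $\xi$ constant near $\overline\Omega$ in \eqref{eq:EL}, we obtain $\int_\Omega(x-\nabla\varphi)\dd x=0$. The centroid of $\Omega$ therefore lies in the closed convex hull of $E'$. Since the diameter of $\Omega$ is at most $\Per(E)/2$, the set $E$ is bounded. By Step~1, it has finitely many components.
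\end{proof}

\subsection{Structure theorem}

Because the constants in Theorem~\ref{thm:coercive} do not depend on the drop, its conclusion survives the limit $h\to0$.

\begin{theorem}\label{thm:weak}
Let $E(t)$ be a flat flow starting from a bounded set $E_0$ of finite perimeter and area $A$. There is a measurable function $\mathcal D\ge0$ with $\int_0^\infty\mathcal D\dd t\le2\Per(E_0)$ such that the following holds.
\begin{enumerate}
\item[{\rm(i)}] If $A\mathcal D(t)<\delta_0^2$, then $E(t)$ is, up to a null set, the union of at most countably many disjoint domains. These are bounded by curves $\{c_j+R_j(1+w_j(\theta))e_\theta\}$ with
\[
\|w_j\|_{C^1}\le\eta_0,\qquad\|w_j\|_{H^2}\le CR_j\sqrt{\mathcal D(t)} .
\]
This applies to all $t>0$ outside a set of measure at most $2\delta_0^{-2}A\Per(E_0)$.
\item[{\rm(ii)}] Let $\mathcal U$ be the family of unions of at most countably many disjoint open discs. Then
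\[
\lim_{t\to\infty}\ \inf_{F\in\mathcal U}|E(t)\triangle F|=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\mathcal D(t)\coloneqq\liminf_{n\to\infty}D^{h_n}(t)$. The bound on its integral follows from \eqref{eq:energy} and Fatou's lemma. Chebyshev's inequality then gives the bound on the exceptional set.

\textit{Step 1: Structure at a fixed time.}
Let $A\mathcal D(t)<\delta_0^2$. Pass to a subsequence along which $D^{h_n}(t)\to\mathcal D(t)$ and $AD^{h_n}(t)\le\delta_0^2$. List the components $\Omega_j^n$ of $E^{h_n}(t)$ in order of decreasing area, and pad the list with empty sets. By Lemma~\ref{lem:discrete}, each component has a pressure with $Q^2\le AD^{h_n}(t)\le\delta_0^2$. By Theorem~\ref{thm:coercive}(i), it is $\eta_0$-circular, with parameters $c_j^n,R_j^n,w_j^n$ satisfying
\[
\|w_j^n\|_{H^2}\le CR_j^n\sqrt{D^{h_n}(t)} .
\]
Since $|\Omega_j^n|\le A/j$, the isoperimetric inequality and \eqref{eq:energy} give
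\begin{equation}\label{eq:tail}
\sum_{j>J}|\Omega_j^n|\le\sqrt{A/J}\,\sum_j|\Omega_j^n|^{1/2}\le\sqrt{A/J}\,\Per(E_0).
\end{equation}

By a diagonal argument, we may assume that $R_j^n\to R_j$ for every $j$. If $R_j>0$, the centers $c_j^n$ stay bounded, because $E^{h_n}(t)$ converges in $L^1(\mathbb{R}^2)$. We may then also assume that $c_j^n\to c_j$, and that $w_j^n\to w_j$ weakly in $H^2$ and strongly in $C^1$. The limiting domains are disjoint, and by \eqref{eq:tail} they exhaust $E(t)$ up to a null set. This proves (i).

\textit{Step 2: Large times.}
Let $0<\varepsilon<\delta_0^2/A$. Since $\mathcal D$ is integrable, for every sufficiently large $t$ there is $t'\in[t,t+\varepsilon]$ with $\mathcal D(t')\le\varepsilon$. Apply (i) at $t'$, and let $F$ be the union of the discs with centers $c_j$ and radii $R_j(1-\|w_j\|_{C^0})$. Then $F\in\mathcal U$ and
\[
|E(t')\triangle F|\le CA\sqrt{A\varepsilon}.
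\]
By \eqref{eq:Holder} and \eqref{eq:L1} with $r=\varepsilon^{1/4}$, we also have $|E(t)\triangle E(t')|\le K\varepsilon^{1/4}$, where $K$ depends only on $A$ and $\Per(E_0)$. Letting $\varepsilon\to0$ proves (ii).
\end{proof}

\end{document}
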